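# Transformer Satisfiability with a Margin: Complexity and the Role of Attention Scaling

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the complexity of verifying real-valued softmax transformers on inputs of unbounded length when an error margin is allowed. The basic problem (mSAT) is to distinguish transformers that output at least 1 on some input from those that output at most 0 on all inputs. For standard causal attention, with rotary or sinusoidal positions and the usual activations and normalisations, mSAT is NEXPTIME-complete, although shortest witnesses can have doubly exponential length. Without positional encodings it is NP-complete for one layer, PSPACE-complete for two, and NEXPTIME-complete from three layers on. In contrast, mSAT is undecidable as soon as attention scores are multiplied by an unbounded function of the length, such as $\log n$, however slowly it grows.

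## 1 Introduction

Language models are applied to inputs far longer than any that can be tested exhaustively. One would therefore like algorithms that certify their behaviour on all inputs, for instance that a compressed model stays close to the original one.

The known limits of such algorithms are severe. Sälzer, Alsmann and Lange (2025) proved that satisfiability, the question whether a transformer accepts some input, is undecidable for hardmax encoders. Later work extended this to softmax attention (Sälzer et al., 2026) and to models that round their activations (Yang et al., 2026). These results depend on an exact threshold or on a discontinuous operation. General decidability results, in turn, bound the input length or fix the arithmetic.

This leaves open the approximate question for the usual continuous architecture. Can one decide, for inputs of all lengths, whether the output ever exceeds a threshold, if either answer is allowed within a margin? If so, at what cost? We call this *satisfiability with a margin* and answer both questions.

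We build on the two ideas of Sälzer, Alsmann and Lange. The first is to write a tiling as a word, let attention fetch neighbouring tiles, and average local errors at the last position. The second is that limited numerical resolution yields short witnesses. In our setting the margin supplies the limited resolution. The resulting witnesses are still doubly exponentially long, so matching the tiling lower bound requires verifying them without writing them down. For undecidability we keep the averaging of errors, but replace the look-ups by a mechanism that survives arbitrary stretching of the input.

Section 2 fixes the model and Section 3 surveys the results. Section 4 treats unbounded scaling, Section 5 standard attention, and Section 6 what remains open. Full proofs are in the appendices.

**Related work.** Bollig (2026) lists general positive decidability results for transformers as an open direction. Feng and Stiller (2026) study certification with a margin for a given input length. For unique hard attention, emptiness is EXPSPACE-complete (Bergsträßer et al., 2025). None of these determines the complexity of our problem.

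The closest line of work concerns length generalisation, which Chen et al. (2025) relate to the decidability of equivalence. Yang et al. (2026) rule out computable bounds for exact agreement of classifiers with rounded activations. They and Henry et al. (2026) give bounds in fixed precision. Izzo et al. (2025) bound the length needed for approximate agreement of real-valued transformers with two layers, in a model that also has a local positional bias. Our Lemma 7 follows their idea of subsampling the input.

Stability estimates like Lemma 4 are well known (Hahn, 2020; Castin et al., 2024; Pasten et al., 2025). Logarithmic scaling of scores was proposed to counter the dilution of attention on long inputs (Chiang and Cholak, 2022; Nakanishi, 2025), and it is part of the framework of Huang et al. (2025).

## 2 Fundamentals

**Mathematical basics.** We write $\|\cdot\|$ for the maximum norm, $\delta_x$ for the unit mass at $x$, and $[P]\in\{0,1\}$ for the truth value of $P$. Numbers are encoded in binary and matrices are written in full. The symbol $\mathrm{poly}$ stands for fixed polynomials.

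**Networks.** A *network* is a composition of rational affine maps and of the following blocks, each applied to some of the coordinates:

- an activation $\sigma$ among ReLU, GELU, SiLU, sigmoid and tanh, or a softmax;
- a normalisation $\mathit{nrm}(x)=x/\sqrt{\epsilon+\|x\|_2^2/\dim x}$ with rational $\epsilon>0$;
- a gate $x\mapsto\sigma(W_1\mathit{nrm}(x))\odot W_2\mathit{nrm}(x)$ with rational matrices.

The upper bounds use only the following property, which holds for each block and is preserved by composition.

**(N)** For a network $f$ of size $k$, the Lipschitz constant and $\|f(0)\|$ are at most $2^{\mathrm{poly}(k)}$. Moreover, $f$ can be evaluated on rational inputs to any given number of bits in polynomial time.

**Transformers.** An input is a word $w=a_1\cdots a_n$ with a start symbol $a_1=\triangleright$ and all other letters in an alphabet $\Sigma$. A transformer $T$ has a rational embedding $\mathit{emb}$, rational frequencies $\theta_1,\dots,\theta_m$, $L$ layers and an output network $\mathit{out}$. The initial state of position $i$ is
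$$x_i^0=(\mathit{emb}(a_i),p_i),\qquad p_i=(\cos i\theta_k,\sin i\theta_k)_{k\le m}.$$
All states lie in $\mathbb R^d$, and every layer passes on the coordinates $p_i$ unchanged.

A head consists of networks $\mathit{qry},\mathit{key},\mathit{val}$. For states $x,x'$ with positional coordinates $p,p'$, its score is
$$\mathit{sc}(x,x')=\langle \mathit{Rot}(p)\,\mathit{qry}(x),\ \mathit{Rot}(p')\,\mathit{key}(x')\rangle .$$
Here $\mathit{Rot}(p)$ is block diagonal, with a block $\left(\begin{smallmatrix}c&-c'\\c'&c\end{smallmatrix}\right)$ for each pair $(c,c')$ in $p$ and ones on the remaining diagonal. This covers both rotary and sinusoidal encodings. In layer $\ell$, the head returns at position $i$
$$y_i=\sum_{j\le i}\operatorname{softmax}_j\big(s(i,n)\,\mathit{sc}(x_i^{\ell-1},x_j^{\ell-1})\big)\,\mathit{val}(x_j^{\ell-1}).$$
A network $\mathit{comb}_\ell$ computes $x_i^\ell$ from $x_i^{\ell-1}$ and the results of all heads. Finally, $T(w)=\mathit{out}(x_n^L)\in\mathbb R$. All arithmetic is exact.

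The *scaling* $s\ge0$ is a fixed function. Standard attention has $s=1$, and common alternatives are $\log n$ and $\log i$. A head with score $0$ is *uniform*: it computes prefix averages for every scaling. We call $T$ *plain* if it has no frequencies and its networks use only affine maps and ReLU. We write $|T|$ for the length of the description of $T$.

**Satisfiability with a margin.** The promise problem $\mathrm{mSAT}_s$ has

- positive instances: $T(w)\ge1$ for some $w$;
- negative instances: $T(w)\le0$ for all $w$.

An algorithm must accept the former and reject the latter. Hardness refers to polynomial-time reductions whose outputs satisfy the promise.

## 3 Overview of results and connection to verification

### Satisfiability with a margin as a baseline problem

Rescaling $\mathit{out}$ turns any rational thresholds $\alpha<\beta$ into $0$ and $1$. Thus mSAT captures the approximation of $\sup_wT(w)$, for instance the largest probability that a language model assigns to a forbidden next token.

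Two transformers can be run in parallel, and $\mathit{out}$ can compute the total variation distance of their predictions. So mSAT also captures approximate equivalence: do two models differ by at least $\beta$ on some input, or by at most $\alpha$ on all inputs?

### Overview of the complexity results

We start with scaled attention. Here even the largest possible margin does not help.

**Theorem 1** (Section 4). *If $\sup_n s(n,n)=\infty$, then $\mathrm{mSAT}_s$ is undecidable. This holds for plain transformers with three layers, one head per layer, a fixed alphabet and outputs in $[0,1]$.*

For standard attention, a margin makes verification possible at every depth. The tiling reduction shows that our upper bound is optimal.

**Theorem 2** (Section 5). *$\mathrm{mSAT}_1$ is in NEXPTIME.*

**Theorem 3** (Section 5). *$\mathrm{mSAT}_1$ is NEXPTIME-hard for plain transformers with three layers.*

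Without positional encodings, fewer layers lower the complexity.

**Theorem 4** (Section 5). *For transformers without frequencies, $\mathrm{mSAT}_1$ is NP-complete for one layer and PSPACE-complete for two layers. Hardness holds for plain transformers.*

| Scaling | Class | Complexity |
|---|---|---|
| $s=1$ | one layer, no frequencies | NP-complete |
| $s=1$ | two layers, no frequencies | PSPACE-complete |
| $s=1$ | three or more layers, with or without frequencies | NEXPTIME-complete |
| unbounded | three or more layers | undecidable |

## 4 Satisfiability with a margin is undecidable under unbounded scaling

We construct a quantity $z(w)$ that two uniform layers can compute. On negative instances it is never positive. On positive instances it exceeds some $\gamma>0$ at *every* sufficiently large length. The constant $\gamma$ may be tiny, but an unbounded scaling eventually amplifies it. The difficulty is that $z$ cannot rely on individual letters, whose influence vanishes with the length.

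We reduce from Post's correspondence problem (Appendix A), using its encoding by matrices (Paterson, 1970). Let $(u_r,v_r)_r$ be an instance over the digits $\{1,2\}$, and let $\mathit{num}(u)$ be the value of $u$ in base 3. Let $\lambda$ be the largest of the numbers $3^{|u|}+\mathit{num}(u)$ over all words $u$ of the instance. For $X=(\alpha,\beta,U,D,E)\in\mathbb R^5$ put
$$M_rX=\big(3^{|u_r|}\alpha+\mathit{num}(u_r)U,\ \ 3^{|v_r|}\beta+\mathit{num}(v_r)U,\ \ U,\ \ D,\ \ \lambda E\big),$$
$$JX=(0,0,U,D,D).$$
The coordinate $U$ is a unit, $D$ is an error budget, and $E$ records how far errors within this budget may have grown. Define
$$\mathit{res}(X,Y)=\tfrac1{1+\lambda}\min_r\min\{\|X-M_rY\|,\ \|X-M_rJX\|\},$$
$$\mathit{acc}(X)=U-|\alpha-\beta|-E .$$
So $\mathit{res}(X,Y)=0$ says that $X$ continues $Y$ by one pair or starts a new attempt. Approximate computations already certify a solution.

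**Lemma 1.** *Let $X_0=0$, $X_1,\dots,X_m\in\mathbb R^5$ and $\rho\ge(1+\lambda)\sum_{l=1}^m\mathit{res}(X_l,X_{l-1})$. If $D(X_m)>5\rho$ and $\mathit{acc}(X_m)>0$, then the instance has a solution.*

A word describes such a computation by overwriting two registers in turn under the control of a clock. Branicky (1995) used this device for differential equations.

The alphabet consists of $\uparrow$, $\downarrow$ and twenty *writes*. Each write adds $\pm1$ to one coordinate of a register $\mathsf A$ or $\mathsf B$. Both registers start at $0$, and $\mathsf A_i,\mathsf B_i\in\mathbb Z^5$ are their values after position $i$. Let $b_i=1$ if $a_i$ is $\uparrow$ or a $\mathsf B$-write, and $b_i=0$ otherwise. The *clock* is $h_i=\frac1i\sum_{j\le i}b_j$. The local error is $e_1=0$ and
$$e_i=\begin{cases}
\mathit{res}(\mathsf A_i,\mathsf B_i)/i & a_i={\uparrow},\\
\mathit{res}(\mathsf B_i,\mathsf A_i)/i & a_i={\downarrow},\\
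\min\{1,\,12\,\mathrm{relu}(h_i-\frac14)\} & a_i\text{ is an }\mathsf A\text{-write},\\
\min\{1,\,12\,\mathrm{relu}(\frac34-h_i)\} & a_i\text{ is a }\mathsf B\text{-write}.
\end{cases}$$
Switching registers requires moving the clock. This takes a number of letters proportional to the current length, which compensates for the factor $1/i$. With $\rho_w=\sum_ie_i$, let
$$z(w)=\min\Big\{\frac{\mathit{acc}(\mathsf A_n)-4\rho_w}{n},\ \frac{D(\mathsf A_n)-36(1+\lambda)\rho_w}{n},\ h_n-\frac23,\ [a_n\text{ is a }\mathsf B\text{-write}]\Big\}.$$

**Lemma 2.** *If $z(w)>0$ for some $w$, then the instance has a solution.*

**Lemma 3.** *If the instance has a solution, then there is $\gamma>0$ such that for every sufficiently large $n$ some word of length $n$ has $z(w)\ge\gamma$ and $\gamma\le1-h_n\le\frac14$.*

The three lemmas are proved in Appendix B.

*Proof of Theorem 1.* A first uniform layer computes $h_i$, $\mathsf A_i/i$ and $\mathsf B_i/i$. The function $\mathit{res}$ is positively homogeneous and built from linear maps, minima and maxima. Hence a ReLU network computes $e_i$. It selects the right case by taking minima with letter indicators, since all four values lie in $[0,1]$. A second uniform layer computes $\rho_w/n$ at the last position, and from it $z=z(w)$.

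The third head has query $z$. Its key and its value at position $j$ are both $1-b_j$. At the last position it returns
$$y=\frac{(1-h_n)e^{s(n,n)z}}{(1-h_n)e^{s(n,n)z}+h_n}.$$
Put $T(w)=\min\{1,\,2\,\mathrm{relu}(y-(1-h_n))\}$.

If there is no solution, then $z\le0$ by Lemma 2. So $y\le1-h_n$ and $T(w)=0$ for every $w$. If there is a solution, take the word from Lemma 3 for a large $n$ with $\gamma e^{s(n,n)\gamma}\ge3$. Then $y\ge\frac34$ and $T(w)=1$. ∎

**Corollary 1.** *Let $s$ be computable with $\sup_ns(n,n)=\infty$. There is no computable $f$ such that any two plain transformers $T,T'$ that differ by at most $\frac13$ on all inputs of length at most $f(|T|+|T'|)$ differ by at most $\frac23$ on all inputs.*

*Proof.* Apply such an $f$ to the transformer above and the constant $0$. The instance has a solution exactly if some word within the bound has output above $\frac13$. Otherwise all outputs are $0$. Approximate evaluation distinguishes these cases. ∎

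## 5 How standard attention makes the problem decidable

From now on $s=1$. Shortest witnesses can be very long. Take one head over $\{a,b\}$ that gives score $2^k$ to each $b$ and score $0$ to the other positions. Let $y$ be its total weight on the other positions, and let $T(w)=2y-2[a_n\ne b]$. This is a positive instance of size $O(k)$, but $T(w)\ge\frac12$ requires $n\ge e^{2^k}/4$. Guessing and evaluating a witness would therefore take doubly exponential time.

We first isolate what a layer can distinguish. For a nonzero measure $\mu$ with finitely many atoms, let $F_\ell(x,\mu)$ be the result of layer $\ell$ when the state $x$ attends to the atoms of $\mu$, counted with their masses. Thus $x_i^\ell=F_\ell(x_i^{\ell-1},\sum_{j\le i}\delta_{x_j^{\ell-1}})$. Write $\bar\mu$ for $\mu$ normalised to mass 1.

**Lemma 4.** *One can compute integers $B,K\le2^{\mathrm{poly}(|T|)}$ such that all states lie in $\mathcal C=[-B,B]^d$ and $\mathit{out}$ is $K$-Lipschitz. Moreover, for arguments within $\mathcal C$ and $\eta>0$, each of the following changes $F_\ell(x,\mu)$ by at most $K\eta$:*

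- *(a) moving $x$ and the atoms of $\mu$ by at most $\eta$;*
- *(b) multiplying each mass by a factor in $[e^{-\eta},e^{\eta}]$;*
- *(c) changing $\bar\mu$ by at most $\eta2^{-K}$ in $\|\cdot\|_1$.*

Part (c) is responsible for the doubly exponential lengths. Parts (a) and (b) need only exponential precision, and our algorithm exploits this difference.

Fix $\eta$ with $1/\eta$ a positive integer. Positional encodings need not be periodic, but they can be balanced on blocks of a common length $q$. A *block* is an interval $\{jq+1,\dots,jq+q\}$.

**Lemma 5.** *There are $q\le2^{\mathrm{poly}(|T|+\log(1/\eta))}$, a map $g$ from positions to $\mathbb Z_q$ and vectors $\hat p(g)\in[-1,1]^{2m}$ such that $g$ is bijective on every block and $\|p_i-\hat p(g(i))\|\le\eta$. The number $q$ can be found in exponential time. After that, $g(i)$ and approximations of $\hat p$ are computable in polynomial time.*

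A *type* $t=(a,g,z^1,\dots,z^L)$ consists of a letter, a *phase* $g\in\mathbb Z_q$ and claimed states $z^\ell\in\mathcal C\cap\eta\mathbb Z^d$. We put $z^0=(\mathit{emb}(a),\hat p(g))$. The set $\Theta$ of types has size $2^{\mathrm{poly}(|T|+\log(1/\eta))}$.

A *typing* of $w$ gives each position $i$ a type $t_i$ with letter $a_i$ and phase $g(i)$. The vector $N_i\in\mathbb N^\Theta$ counts the types among the first $i$ positions. The *defect* of a type against a count vector is
$$\mathit{def}(t,N)=\max_\ell\Big\|z^\ell(t)-F_\ell\Big(z^{\ell-1}(t),\sum_{t'}N(t')\,\delta_{z^{\ell-1}(t')}\Big)\Big\|.$$
Rounding the true states gives the *canonical* typing. It satisfies $\mathit{def}(t_i,N_i)\le2K\eta$ by Lemma 4(a). Conversely, small defects force the claimed states to be nearly correct. Put
$$G=2^{K+1}/\eta,\qquad \xi=(8K)^{L+1}\eta .$$

**Lemma 6.** *Let $i_0\ge0$. If a typing of $w$ has $\mathit{def}(t_i,N_i)\le6K\eta$ for all $i>i_0$, and $n>i_0G^L$, then $|T(w)-\mathit{out}(z^L(t_n))|\le\xi$.*

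This yields the counterpart of the small-word property of Sälzer, Alsmann and Lange. The example above shows that a doubly exponential bound is necessary.

**Lemma 7.** *For all $w$ and $0<\varepsilon<1$ there is $w'$ with $|T(w)-T(w')|\le\varepsilon$ and $|w'|\le2^{2^{\mathrm{poly}(|T|+\log(1/\varepsilon))}}$.*

*Proof sketch for Theorem 2.* Take a witness from Lemma 7 with its canonical typing. Each type count crosses only exponentially many powers of $1+\eta$. Between crossings, Lemma 4(b) makes the order of the positions irrelevant. We therefore guess only the count vectors around the crossings and check the defects there. By Lemma 6, every table that passes these checks describes a word with positive output. Appendix C gives the full proof. ∎

For the lower bounds, we note that the start symbol reveals $1/i$ to a uniform head (cf. Kazemnejad et al., 2023). Digit extraction (Bartlett et al., 1998) then recovers exact counts up to an exponential length.

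**Lemma 8.** *Given $n_*\ge2$ in binary and a Boolean circuit, one can construct in polynomial time a plain uniform layer with the following property. At every position $i\le n_*$, it evaluates the circuit on $a_i$ and the binary letter counts of $a_1\cdots a_i$. At every position $i$, it also computes a number $\mathit{len}_i$ that is at least $1$ for $i\le n_*$ and at most $0$ otherwise.*

*Proof sketch for Theorem 3.* We write an octant tiling row by row. The first layer computes, for each position, the addresses of its neighbours in the same row and in the previous row. The second layer fetches their tiles, and the third averages the violations. All words that are too long are rejected through $\mathit{len}_n$, so softmax has to imitate an exact look-up only on exponentially many positions. Details, and the proof of Theorem 4, are in Appendix C. ∎

## 6 Summary, limitations and outlook

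With a margin, verification of standard softmax transformers over all input lengths is NEXPTIME-complete. Any unbounded scaling of the scores makes it undecidable. The modification designed to keep attention sharp on long inputs thus also rules out approximate verification in general.

Our bounds concern the worst case and exact real arithmetic. The hardness results use large weights and combination networks of polynomial depth. The upper bound does not cover sliding windows, distance biases, normalisation with $\epsilon=0$, or inputs restricted to a regular language. Theorem 1 uses ReLU to make local errors vanish exactly. We leave open whether it holds with only smooth activations, or with two layers.

## A Tiling and other source problems

**Octant tiling.** The input is a finite set $S$, relations $\mathcal H,\mathcal V\subseteq S^2$, tiles $t_I,t_F\in S$ and a number $k$ in binary. The question is whether there is $\tau:\{(r,c):0\le c\le r\le k\}\to S$ such that

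- $(\tau(r,c),\tau(r,c+1))\in\mathcal H$ and $(\tau(r,c),\tau(r+1,c))\in\mathcal V$ whenever both cells exist;
- $\tau(0,0)=t_I$, and $\tau(r,r)=t_F$ for some $r$.

This is NEXPTIME-complete (Sälzer, Alsmann and Lange, 2025, Appendix A; cf. van Emde Boas, 1997).

**Post's correspondence problem.** Given finitely many pairs $(u_r,v_r)$ of nonempty words over $\{1,2\}$, it is undecidable whether $u_{r_1}\cdots u_{r_m}=v_{r_1}\cdots v_{r_m}$ for some $m\ge1$ and indices $r_1,\dots,r_m$ (Post, 1946).

**Succinct reachability.** Given a circuit for the edge relation of a directed graph on $\{0,\dots,2^k-1\}$, it is PSPACE-complete to decide whether a given target is reachable from $0$ (Papadimitriou and Yannakakis, 1986).

## B Proofs of Section 4

The maps $M_r$ and $M_rJ$ have operator norm at most $\lambda$. Hence $\mathit{res}(X,Y)\le\max\{\|X\|,\|Y\|\}$, and $\mathit{res}$ is 1-Lipschitz in $Y$. The function $\mathit{acc}$ is 4-Lipschitz. Also, $\|\mathsf A_i\|,\|\mathsf B_i\|\le i$.

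*Proof of Lemma 1.* As $D(X_m)>0$, we have $m\ge1$. For each $l$, choose a term attaining the minimum in $\mathit{res}(X_l,X_{l-1})$. Then
$$X_l=M_{r_l}X_{l-1}+\Delta_l\quad\text{or}\quad X_l=M_{r_l}JX_l+\Delta_l,\qquad\text{with }\sum_l\|\Delta_l\|\le\rho .$$
Let $l_0$ be the last index of the second kind, and put $Z=X_{l_0}$. If there is none, put $l_0=1$ and $Z=0$.

Let $j=m-l_0+1$, $u=u_{r_{l_0}}\cdots u_{r_m}$ and $v=v_{r_{l_0}}\cdots v_{r_m}$. With $U_0=U(Z)$ and $D_0=D(Z)$, unfolding gives
$$X_m=\big(U_0\,\mathit{num}(u),\ U_0\,\mathit{num}(v),\ U_0,\ D_0,\ \lambda^jD_0\big)+\Delta,\qquad\|\Delta\|\le\lambda^j\rho .$$
The matrices fix the coordinates $U$ and $D$, so these coordinates of $\Delta$ have absolute value at most $\rho$. Thus $D_0>4\rho$ and $E(X_m)>3\lambda^j\rho$.

Suppose $u\ne v$. Then $\mathit{num}(u)$ and $\mathit{num}(v)$ are distinct integers, so $|\alpha(X_m)-\beta(X_m)|\ge|U_0|-2\lambda^j\rho$. This gives $\mathit{acc}(X_m)\le3\lambda^j\rho-E(X_m)<0$, a contradiction. ∎

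*Proof of Lemma 2.* Call an $\mathsf A$-write *cheap* if $h_i<\frac13$, and a $\mathsf B$-write *cheap* if $h_i>\frac23$. Every other write is *costly* and has $e_i=1$. Split the sequence of cheap writes into maximal runs to the same register, numbered $1,\dots,k$. Since $z(w)>0$, the last position is a cheap $\mathsf B$-write.

Fix $l<k$, and suppose that run $l$ writes to $\mathsf A$. Let $\sigma$ be its last position and $\tau$ the first position of run $l+1$. As $\tau\ge3$,
$$h_\tau-h_{\tau-1}=\frac{1-h_\tau}{\tau-1}<\frac16,\qquad\text{so}\qquad h_{\tau-1}-h_\sigma>\frac16 .$$
Since $h_i-h_{i-1}\le b_i/i$, the set $I=\{i:\sigma<i<\tau,\ b_i=1\}$ satisfies $\sum_{i\in I}1/i>\frac16$. Each $i\in I$ carries $\uparrow$ or a costly write. In both cases $e_i\ge\mathit{res}(\mathsf A_i,\mathsf B_i)/i$. Hence some $i_l\in I$ satisfies
$$\mathit{res}(\mathsf A_{i_l},\mathsf B_{i_l})\le6\sum_{\sigma<i<\tau}e_i .$$
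If run $l$ writes to $\mathsf B$, the same argument applies with the registers exchanged and $h,b$ replaced by $1-h,1-b$.

Let $X_l$ be the value at $i_l$ of the register of run $l$, and let $Y_l$ be the value of the other register. Put $i_0=0$ and $X_0=0$. Between $i_{l-1}$ and $i_l$, only costly writes change the other register. Therefore $\sum_l\|Y_l-X_{l-1}\|\le\rho_w$. The gaps between runs are disjoint, so
$$\sum_{l=1}^{k-1}\mathit{res}(X_l,X_{l-1})\le6\rho_w+\rho_w=7\rho_w .$$
After $i_{k-1}$, only costly writes change $\mathsf A$, so $\|\mathsf A_n-X_{k-1}\|\le\rho_w$. Now $z(w)>0$ gives $\mathit{acc}(X_{k-1})>0$ and $D(X_{k-1})>35(1+\lambda)\rho_w$. Apply Lemma 1 with $\rho=7(1+\lambda)\rho_w$. ∎

*Proof of Lemma 3.* For a solution $r_1,\dots,r_m$, put
$$X_l=M_{r_l}\cdots M_{r_1}(0,0,\lambda^m+1,1,1).$$
Then $\mathit{res}(X_1,Y)=0$ for all $Y$, and $\mathit{res}(X_l,X_{l-1})=0$ for $l>1$. Also $\mathit{acc}(X_m)=D(X_m)=1$. By repeating $X_1$ if necessary, we may assume that the sequence has odd length.

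For an integer $\kappa\ge1$, build a word as follows. After $\triangleright$, write $\kappa X_1$ into $\mathsf A$, and append $\uparrow$ until $h\ge\frac34$. Then overwrite $\mathsf B$ with $\kappa X_2$, and append $\downarrow$ until $h\le\frac14$. Continue alternately through the sequence, ending with a phase of letters $\uparrow$.

Writes to $\mathsf A$ never raise the clock and writes to $\mathsf B$ never lower it, so all local errors vanish. Each writing phase has $O(\kappa)$ letters, and each clock phase multiplies the length by at most 4. Hence the length is at most $C\kappa$, where $C$ depends only on the instance and the solution.

Given $n>2C$, take $\kappa=\lfloor(n-1)/C\rfloor\ge n/(2C)$ and pad with $\mathsf B$-writes to length $n$. Then $\rho_w=0$, $\mathit{acc}(\mathsf A_n)=D(\mathsf A_n)=\kappa$ and $h_n\ge\frac34$. The first writing phase has at least $\kappa$ letters, so $1-h_n\ge\kappa/n$. Take $\gamma=\min\{1/(2C),1/12\}$. ∎

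## C Proofs of Section 5

*Proof of Lemma 4.* Heads return convex combinations of values, so (N) gives $B$ by induction on the layers. Let $\Lambda\ge2$ be an integer that bounds the absolute values and Lipschitz constants of all scores and values on $\mathcal C$. Let it also bound the Lipschitz constants of all $\mathit{comb}_\ell$ and of $\mathit{out}$. By (N), we can take $\Lambda\le2^{\mathrm{poly}(|T|)}$. Put $K=3\Lambda^3$.

The weights of a head are the softmax of the numbers "score plus logarithm of mass". Softmax is 2-Lipschitz from $\|\cdot\|$ to $\|\cdot\|_1$. Hence the result $y$ of a head changes by at most $2\Lambda^2\eta+\Lambda\eta$ in case (a), and by at most $2\Lambda\eta$ in case (b). In case (c),
$$y(\mu)-y(\mu')=\frac{\int e^{\mathit{sc}}\,(\mathit{val}-y(\mu'))\,d(\bar\mu-\bar\mu')}{\int e^{\mathit{sc}}\,d\bar\mu}$$
has norm at most $2\Lambda e^{2\Lambda}\eta2^{-K}\le2\Lambda\eta$. Applying $\mathit{comb}_\ell$ multiplies these bounds by at most $\Lambda$. ∎

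*Proof of Lemma 5.* We use the theorem of Mahler (1953) that $|\pi-u/v|>v^{-42}$ for all integers $u$ and $v\ge2$. Write $\theta_k=c_k/b$ with integers $c_k$ and $b\ge1$, and put $\omega=1/(2\pi b)$. Let
$$q_0=13\big(1+\textstyle\sum_k|c_k|\big)/\eta,\qquad Q=7b\,q_0^{42}.$$
Dirichlet's theorem gives coprime $u,q$ with $1\le q\le Q$ and $|q\omega-u|<1/Q$. As $\omega>1/Q$, we have $u\ge1$. Then $|q/(2bu)-\pi|<\pi/Q$, so Mahler's bound gives $q>2bu>q_0$.

For $i=jq+r$ with $1\le r\le q$, put
$$g(i)=\big(\lfloor jq^2\omega\rfloor+ru\big)\bmod q .$$
This is bijective on each block. Since $|\omega-u/q|<1/q^2$, the numbers $g(i)/q$ and $i\omega$ differ by at most $2/q$ modulo 1. Put $\hat p(g)=(\cos(2\pi c_kg/q),\sin(2\pi c_kg/q))_k$. As $i\theta_k=2\pi c_ki\omega$, the error is at most $4\pi\max_k|c_k|/q\le\eta$.

The pair $u,q$ can be found by exhaustive search. By Mahler's bound, polynomially many digits of $\pi$ suffice for each comparison and for the floor. ∎

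*Proof of Lemma 6.* We show by induction on $\ell$ that $\|x_i^\ell-z^\ell(t_i)\|\le(8K)^\ell\eta$ for all $i>i_0G^\ell$. For $\ell=0$ this is Lemma 5.

For the step, start from $x_i^\ell=F_\ell(x_i^{\ell-1},\sum_{j\le i}\delta_{x_j^{\ell-1}})$. Replace the atoms of the positions $j\le i_0G^{\ell-1}$ by their claimed states. This changes the normalised measure by at most $2/G=\eta2^{-K}$, and so the result by at most $K\eta$. Replacing the query and the remaining atoms by their claimed states changes it by at most $K(8K)^{\ell-1}\eta$. The value obtained is within $6K\eta$ of $z^\ell(t_i)$. The three errors sum to at most $(8K)^\ell\eta$.

The claim follows because $\mathit{out}$ is $K$-Lipschitz. ∎

*Proof of Lemma 7.* Choose $\eta$ with $2\xi\le\varepsilon$ and give $w$ its canonical typing. Put
$$W=4|\Theta|G,\qquad P=Wq,\qquad k=25G^{L+1}.$$
The number $k^2P$ obeys the claimed bound, so assume $n>k^2P$. Let $R=\lfloor n/(kP)\rfloor\ge k$. Divide $w$ into $k$ windows of length $RP$ and a remainder, whose length is less than $kP\le RP$.

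The typed word $w'$ consists of $k$ windows of length $P$ and a tail.

- Its first window copies the first $P$ typed positions of $w$.
- For $j\ge2$ and each phase, window $j$ of $w$ has $RW$ positions of that phase. Sort them by type and keep every $R$-th. Put their letters and types on the $W$ positions of that phase in window $j$ of $w'$.
- The tail extends to the next position of phase $g(n)$, which receives $a_n$ and $t_n$. Each earlier tail position copies a position of the same phase from window $k$ of $w$.

In the second step, a type that occurs $c$ times is kept $c/R$ times, up to an error of 1. The tail has at most $q$ positions, and we count it as part of window $k$.

Let $i$ be a position of $w'$ in window $j\ge2$, copied from position $i^*$ of $w$. Write $N'$ for the type counts of $w'$. Then
$$\|N'_i-N'_{(j-1)P}\|_1\le2P,$$
$$\|N'_{(j-1)P}-N_{(j-1)RP}/R\|_1\le2P+j|\Theta|,$$
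$$\|N_{(j-1)RP}/R-N_{i^*}/R\|_1\le2P .$$
Nonzero nonnegative vectors satisfy $\|\bar u-\bar v\|_1\le2\|u-v\|_1/\|u\|_1$. Since $i\ge jP/2$, we obtain
$$\|\bar N'_i-\bar N_{i^*}\|_1\le\frac{24}{j}+\frac{4|\Theta|}{P}.$$
For $i>i_0:=24GP$, this is at most $2/G$. By Lemma 4(c), position $i$ then has defect at most $3K\eta$.

As $|w'|>kP>i_0G^L$, Lemma 6 puts $T(w')$ within $\xi$ of $\mathit{out}(z^L(t_n))$. The same holds for $T(w)$. Finally, $|w'|\le kP+q\le k^2P$. ∎

*Proof of Theorem 2.* Choose $\eta=2^{-\mathrm{poly}(|T|)}$ with $\xi\le\frac18$. Let $n_{\max}$ be the bound of Lemma 7 for $\varepsilon=\frac14$.

The algorithm guesses exponentially many positions $0=n_0<\dots<n_M\le n_{\max}$. It also guesses vectors $0=N^0\le\dots\le N^M$ in $\mathbb N^\Theta$ with $\|N^e\|_1=n_e$. We call $(n_{e-1},n_e]$ an *epoch*, and say that it contains the types counted by $N^e-N^{e-1}$. The algorithm checks four conditions.

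1. The first and last epochs are single positions, and the letter $\triangleright$ occurs exactly in the first.
2. Each epoch is either a single position whose type has phase $g(n_e)$, or a union of blocks. In the latter case it contains each phase equally often, and $N^e\le(1+\eta)N^{e-1}$.
3. For each type $t$ in epoch $e$, the value $\mathit{def}(t,N^e)$, computed to within $K\eta$, is at most $4K\eta$.
4. For the type $t$ of the last epoch, $\mathit{out}(z^L(t))$, computed to within $\frac18$, is at least $\frac12$.

There are exponentially many numbers, each with exponentially many bits, and all scores have at most exponential magnitude. So the checks take exponential time.

*Soundness.* Suppose the checks succeed. By conditions 1 and 2 and Lemma 5, the types of each epoch can be placed on positions of matching phase. This defines a typed word $w$. For $i$ in an epoch $e$ that is a union of blocks,
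$$N^{e-1}\le N_i\le N^e\le(1+\eta)N^{e-1}.$$
For a single-position epoch, $N_i=N^e$. By condition 3 and Lemma 4(b), all defects are at most $6K\eta$. Lemma 6 with $i_0=0$ gives $T(w)\ge\frac38-\xi>0$. So no negative instance is accepted.

*Completeness.* A positive instance has a word of length $n\le n_{\max}$ with $T(w)\ge\frac34$. Take its canonical typing. The *level* of a count $c$ is $0$ if $c=0$, and $1+\lfloor\log_{1+\eta}c\rfloor$ otherwise. Call a block *critical* if the level of some type count changes in it, or if it contains position $n$.

There are at most $|\Theta|(1+\log_{1+\eta}n_{\max})+1$ critical blocks, which is an exponential number. Make each position of a critical block an epoch, and make each maximal sequence of other blocks an epoch. Conditions 1 and 2 hold. By Lemma 4(b), the defects in condition 3 are at most $3K\eta$. Finally, $\mathit{out}(z^L(t_n))\ge\frac34-\xi\ge\frac58$. So all checks succeed. ∎

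*Proof of Lemma 8.* A uniform head returns all letter frequencies, including the frequency $1/i$ of $\triangleright$. Put $\mathit{len}_i=n_*(n_*+1)/i-n_*$.

For $i\le n_*$, each frequency $f$ is a fraction with denominator at most $n_*$. Let $k=2\lceil\log_2n_*\rceil+4$ and $\gamma=2^{-k-2}/n_*$. The distance from $f/2$ to any multiple of $2^{-k}$ is either $0$ or at least $2\gamma$. So $f/2+\gamma$ has distance at least $\gamma$ from all such multiples.

Its first $k$ binary digits can therefore be extracted exactly, one after the other, using the ramp $x\mapsto\min\{1,\mathrm{relu}(x/\gamma)\}$ as a threshold. They determine $f$ to within $1/(4n_*^2)$. A polynomial-size Boolean circuit recovers $i$, and then all counts, by division, multiplication and rounding. ReLU networks simulate Boolean gates exactly. ∎

*Proof of Theorem 3.* Take an octant tiling instance. Let $\Sigma=S$ and $n_*=1+(k+1)(k+2)/2$. Cell $(r,c)$ is stored at position $i=2+r(r+1)/2+c$. Its neighbour $(r,c-1)$ is at $i-1$ if $c>0$, and its neighbour $(r-1,c)$ is at $i-r$ if $c<r$.

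By Lemma 8, the first layer computes $\pm1$-valued binary codes of $i$ and of these two positions. For a missing neighbour it uses $i$ itself. It also computes flags for missing neighbours, the origin, the diagonal and $i=n_*$.

The second layer has one head per neighbour. Its score is $n_*$ times the inner product of the neighbour's code and the code of $j$. Its value is the one-hot vector of $a_j$. For $n\le n_*$, the other positions have total weight at most $n_*e^{-2n_*}<\frac1{10}$. So applying $y\mapsto\min\{1,\mathrm{relu}(2y-\frac12)\}$ to each coordinate recovers the neighbour's tile exactly.

A circuit then computes two bits, both $0$ at $\triangleright$. The bit $e_i$ signals a violation of $\mathcal H$, of $\mathcal V$ or of the condition at the origin. The bit $f_i$ signals $t_F$ on the diagonal. A uniform third layer computes their averages $\bar e$ and $\bar f$. The output is
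$$\mathrm{relu}\big(\min\{1,\ \mathit{len}_n,\ [n=n_*],\ 1-n_*\bar e,\ n_*\bar f\}\big).$$
For $n>n_*$, this is $0$ whatever values the other terms take. For $n\le n_*$, all bits are exact. The output is then $1$ if $w$ encodes a valid tiling, and $0$ otherwise. The construction takes polynomial time. ∎

*Proof of Theorem 4.* We begin with the upper bounds. Let $n_{\max}$ be as in the proof of Theorem 2. Choose $\eta=2^{-\mathrm{poly}(|T|)}$ small enough that the errors $O(K^3\eta)$ below sum to less than $\frac18$. A *float* is an integer $u2^v$ with $u\le2/\eta$ and $v\le\log_2n_{\max}$. It has a description of polynomial size. Rounding a count down to a float multiplies it by at least $1-\eta$.

*One layer.* The output depends only on the last letter and the letter counts. Guess the letter and guess the counts as floats. The attention weights can be approximated in polynomial time from the scores and the logarithms of the counts. Accept if the computed output is at least $\frac12$. Lemmas 7 and 4(b) give correctness.

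*Two layers.* Guess a word one segment at a time, with exponentially many segments. A segment is given by a vector $\nu$ of floats, its letter counts. The first segment is $\triangleright$ and the last is a single letter. Every segment must be a single letter or satisfy $\nu\le3\eta c$, where $c$ counts the letters before it.

Within a segment, Lemma 4(b) shows that each occurrence of a letter $a$ has a first-layer state within $O(K\eta)$ of $x(a)=F_1(\mathit{emb}(a),c+\nu)$. Here we identify a count vector with the corresponding measure on embeddings. By Lemma 4(a), the output is within $O(K^3\eta)$ of
$$\mathit{out}\Big(F_2\Big(x_n^1,\ \sum_{\text{segments}}\sum_a\nu_a\,\delta_{x(a)}\Big)\Big).$$

Guess $x_n^1$ to within $\eta$ in advance, and check it to within $O(K\eta)$ at the end. It then suffices to maintain $c$, and the numerator and denominator of each second-layer head. After adding a constant to the values, these are sums of exponentially many positive terms. Mantissas and exponents of polynomial length keep their relative errors below $\eta$. Testing $\nu\le3\eta c$ on the approximate $c$ affects only constants. Accept if the computed output is at least $\frac12$. Every accepting run describes a word with positive output.

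Conversely, take a witness from Lemma 7. Make the last position, and each position where the level of a letter count changes, a segment of its own. The stretches between them satisfy $\nu\le\eta c$. Rounding their counts to floats preserves $\nu\le2\eta c$, and changes the displayed value by $O(K^3\eta)$. So some run accepts. Savitch's theorem gives membership in PSPACE.

*Hardness for one layer.* Given a Boolean circuit with $k$ inputs, use a unary alphabet and $n_*=2^k$. By Lemma 8, evaluate the circuit on the digits of $n-1$. Output the minimum of the result and $\mathit{len}_n$. This reduces circuit satisfiability to our problem.

*Hardness for two layers.* Take a succinct reachability instance and add a loop at the target. Use the letters $\uparrow$, $\downarrow$ and increments and decrements of two integer registers $\mathsf A,\mathsf B$, both initially $0$. The *mode* is the number of letters $\uparrow$ minus the number of letters $\downarrow$ so far. Require that

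- $\mathsf A$ changes only in mode 0, and $\mathsf B$ only in mode 1;
- at each $\uparrow$, the new mode is 1 and $(\mathsf B,\mathsf A)$ is an edge;
- at each $\downarrow$, the new mode is 0 and $(\mathsf A,\mathsf B)$ is an edge.

In a word that obeys these rules, the register that cannot currently change always holds a reachable vertex. Conversely, if the target is reachable, then it is reachable by a walk of odd length at most $2^k+1$. So the target is reachable exactly if some such word of length at most $n_*=(2^k+2)^2$ ends in $\uparrow$ with $\mathsf A$ equal to the target.

By Lemma 8, the first layer computes a bit $e_i$ for a violation of the rules, and a bit $f_i$ for this final condition. A uniform second layer computes the average $\bar e$. The output $\min\{\mathit{len}_n,\ f_n,\ 1-n_*\bar e\}$ is $1$ on the words just described and at most $0$ on all others. ∎
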